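\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\bp}{\mathbf p}
\newcommand{\bfm}{\mathbf m}
\newcommand{\ext}{\tau_\partial}
\newcommand{\tr}{\operatorname{tr}}

\title{A sharp threshold for adaptation to a moving optimum,\\ seen through quasi-stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

In Velleret's model of adaptation, a phenotypic lag driven by mutations is coupled to a logistic Feller diffusion. Convergence to a quasi-stationary distribution holds there at every speed $v$ of environmental change, and the existence of a critical speed was left open. We show that a sharp threshold appears in any dimension when the mutation effects and the demographic variance are of order $\eps\to0$. The critical speed $v_c$ is explicit. The optimal rate of convergence in total variation is of order $\eps^{1/3}+|v-v_c|^{1/2}$. The extinction rate is exponentially small below $v_c$ and of order $(v-v_c)^2/\eps$ above. Their ratio goes from $0$ to $\infty$ in a window of width $\eps^{2/3}$, along a universal curve. These results hold at all speeds for a class of isotropic models, and on an interval extending beyond $v_c$ for anisotropic ones. Above the threshold, the quasi-stationary distribution escapes to infinite maladaptation, whereas populations conditioned on long-term survival keep a macroscopic size and a finite lag. We identify this state and the mutations that maintain it.

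\medskip
\noindent Keywords: moving optimum, quasi-stationary distribution, critical speed, spectral gap, Q-process, non-reversible jump processes

\section{Introduction}

\subsection{Eco-evolutionary motivations}

How fast can the environment change before a population fails to follow it? In the model of \cite{KH09,NP17}, a monomorphic population follows a moving optimum through successive fixations of mutations. Velleret \cite{V19} added the population size to this model. A poorly adapted population is then smaller, produces fewer mutants and eventually dies out. He proved exponential convergence to a unique quasi-stationary distribution (QSD), and asked whether there is a clear threshold on the speed that the population can bear.

His theorem holds at every speed, so it cannot detect a threshold. In \cite[Section 2.3]{V19} he proposed to compare the extinction rate $\lambda$ with the rate $\gamma$ of convergence to the QSD, the change being sustainable when $\lambda\ll\gamma$. The dependence of these rates on the speed remained unknown. His simulations raised a second question. When the mutation rate is lowered, the QSD develops a tail towards extinction, yet the invariant law of the process conditioned on never dying hardly changes.

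We address both questions for small mutations and large populations. The main difficulty is to determine $\gamma$. The process is neither reversible nor strong Feller. Moreover, above the threshold its deterministic limit has no recurrent point, so that long-term survival rests on a permanent large deviation.

The results are stated and discussed in Section \ref{s:res}. Section \ref{s:det} treats the deterministic limit. Section \ref{s:main} reduces the main theorems to three criteria, which are checked in Sections \ref{s:esc}--\ref{s:mix}. Section \ref{s:qsd} locates the QSD above the threshold.

\subsection{The stochastic model}

The state is $Z_t=(X_t,N_t)\in\cZ:=\R^d\times(0,\infty)$, where $X$ is the lag and $N$ the population size. The generator is
\begin{equation}\label{e:gen}
\begin{split}
\cL F(x,n)={}&-v\,\partial_{x_1}F+\frac n\eps\int[F(x+\eps w,n)-F(x,n)]\,g_\eps(x,w)\,\nu(dw)\\
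&+n\,(r(x)-n)\,\partial_nF+\tfrac12\eps\sigma^2n\,\partial_n^2F,
\qquad g_\eps(x,w):=\frac{(r(x+\eps w)-r(x))_+}{\eps}.
\end{split}
\end{equation}
Here $v>0$ is the speed of the optimum in the direction $e_1$, $r$ is the growth rate, $\nu$ describes new mutations, and $\sigma>0$ is fixed. This is the system $(S_0)$ of \cite{V19}, with a supply of mutants proportional to $N$ and with Haldane's fixation probability. Mutation effects are scaled by $\eps$, their rate by $\eps^{-2}$ and the demographic variance by $\eps$. The unit of size is chosen so that the competition coefficient is $1$.

The process is killed at $\ext:=\inf\{t;\ N_t=0\}$, and $P_tF(z):=\E_z[F(Z_t);\,t<\ext]$. Jumps increase $r$. Under our assumptions there is therefore no explosion, and the jumps that start in a compact set land in a compact set.

\subsection{Elementary notations}

The constants $c,C>0$ may change from line to line. They do not depend on $\eps$ unless this is indicated. We write $A\asymp B$ if $cB\le A\le CB$. The derivatives of a vector field $b$ are denoted by $b',b''$, and $e_1$ is also viewed as a vector of $\R^{d+1}$. Kernels act on the space $B(\cZ)$ of bounded measurable functions, with the uniform norm.

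\section{A sharp threshold for the quasi-stationary regime}\label{s:res}

\subsection{Hypothesis}

The following assumptions hold throughout.
\begin{itemize}
\item[{[H1]}] $r$ is smooth, $-C\le\nabla^2r\le-c$, and $\max r=r(0)>0$.
\item[{[H2]}] $\nu$ has an even, positive, smooth density. This density and its derivatives decay faster than any exponential.
\end{itemize}
Let $\Sigma:=\frac12\int ww^{\mathsf T}\nu(dw)$ and $\bfm:=\Sigma^{-1}e_1$. For $\theta\ge0$ define
\[
\bar x(\theta):=(\nabla r)^{-1}(\theta\bfm),\qquad
\bar z(\theta):=\big(\bar x(\theta),r(\bar x(\theta))\big),\qquad
V(\theta):=\theta\,r(\bar x(\theta)).
\]
\begin{itemize}
\item[{[H3]}] $V$ has a single critical point $\theta_c$ in $(0,\infty)$, and $V''(\theta_c)<0$.
\end{itemize}
The \emph{critical speed} and the \emph{tipping point} are $v_c:=V(\theta_c)$ and $z_c:=\bar z(\theta_c)$. We write $\delta:=v-v_c$.

Some results are stronger under the following assumption of isotropy.
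\begin{itemize}
\item[{[I]}] $\nu$ is invariant under rotations, and $r(x)=R(|x|)$ with $(\log|R'|)''<0$ on $(0,\infty)$.
\end{itemize}

\begin{rem}
$\star$ Any quadratic landscape $r(x)=r_0-\frac12x\cdot\Omega x$, with $r_0>0$ and $\Omega$ positive definite, satisfies [H1] and [H3]. In this case
\[
v_c=(2r_0/3)^{3/2}\,(\bfm\cdot\Omega^{-1}\bfm)^{-1/2}.
\]
$\star$ Under [I], we have $\bar x=-\rho e_1$ with $\theta=\Sigma_{11}|R'(\rho)|$. Hence $V=\Sigma_{11}|R'|R$, and [H3] follows from log-concavity. Assumption [I] covers Fisher's geometric model with Gaussian mutations in every dimension.
\end{rem}

\subsection{Statement of the main theorems}

For $z=(x,n)$ and $\bp=(p,q)\in\R^d\times\R$, let
\[
H(z,\bp):=-vp_1+n\int(\nabla r(x)\cdot w)_+(e^{p\cdot w}-1)\,\nu(dw)+n(r(x)-n)q+\tfrac12\sigma^2nq^2 .
\]
The limiting drift is $b(z)=b_v(z):=\partial_\bp H(z,0)=\big(n\Sigma\nabla r(x)-ve_1,\ n(r(x)-n)\big)$, and the covariance is $a(z):=\partial^2_\bp H(z,0)$.

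\begin{prop}\label{p:det}
(i) For $v>v_c$, $b_v$ has no zero. For $v<v_c$ it has two zeros $z_\pm$, at which $b'$ has real non-zero eigenvalues. At $z_+$ they are all negative, and we call the largest $-\mu_+$. At $z_-$ exactly one is positive, and we call it $\mu_-$.

(ii) The only zero of $b_{v_c}$ is $z_c$. The matrix $b'(z_c)$ has $d$ negative eigenvalues and the simple eigenvalue $0$. Its left and right null vectors $\ell,\xi$ can be normalized by $\ell\cdot e_1=\ell\cdot\xi=1$, and then
\[
\Gamma:=-\tfrac12\,\ell\cdot b''(z_c)(\xi,\xi)>0,\qquad D:=\ell\cdot a(z_c)\ell>0 .
\]

(iii) For $v$ near $v_c$, $H$ has a critical point $(z_*,\bp_*)$, smooth in $v$, such that
\[
z_*=z_c+O(\delta),\qquad \bp_*=\delta\ell/D+O(\delta^2),\qquad
\Lambda(v):=-H(z_*,\bp_*)=\delta^2/(2D)+O(\delta^3).
\]
\end{prop}

We use this critical point only for $v>v_c$. Under [I], Theorem \ref{t:iso} extends it to all $v>v_c$. For $v<v_c$ we set $(z_*,\bp_*):=(z_+,0)$.

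As in \cite{V19}, we say that $P$ displays a \emph{uniform exponential quasi-stationary convergence} if there are a probability measure $\alpha$, a bounded function $h$ with $\alpha(h)=1$, and numbers $\lambda\ge0$, $\gamma'>0$ such that
\begin{equation}\label{e:ueq}
\sup_{z\in\cZ}\big\|e^{\lambda t}P_t(z,\cdot)-h(z)\,\alpha\big\|_{TV}=O(e^{-\gamma't})\qquad\text{as }t\to\infty,\ \eps\text{ being fixed}.
\end{equation}
The \emph{extinction rate} is $\lambda$. The \emph{convergence rate} $\gamma$ is the supremum of the admissible exponents $\gamma'$. If $h>0$, the process conditioned on never dying, or Q-process, is the Doob transform by $h$. Its invariant law is $\beta:=h\alpha$.

\begin{theo}[Sharp threshold]\label{t:main}
There is $v^*\in(v_c,\infty]$, with $v^*=\infty$ under \textup{[I]}, such that the following holds for each compact $I\subset(0,v^*)$. For $\eps$ small enough and all $v\in I$, \eqref{e:ueq} holds, $h$ is positive and $\alpha$ is the only QSD. Uniformly in $v\in I$,
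\[
\gamma\asymp\eps^{1/3}+|v-v_c|^{1/2},\qquad
\begin{cases}
\lambda\le C\gamma\,\exp\big(-c\,(v_c-v)^{3/2}/\eps\big)&\text{if }v\le v_c,\\[2pt]
\lambda\asymp\eps^{1/3}+(v-v_c)^2/\eps&\text{if }v\ge v_c.
\end{cases}
\]
As $\eps\to0$ with $v=v(\eps)\in I$, the ratio $\lambda/\gamma$ tends to $0$ if and only if $(v-v_c)\eps^{-2/3}\to-\infty$. It tends to $\infty$ if and only if $(v-v_c)\eps^{-2/3}\to+\infty$.
\end{theo}

For $\omega\in\R$, let $0<E_0(\omega)<E_1(\omega)$ be the first two eigenvalues of the quartic oscillator
\[
\mathcal H_\omega:=-\tfrac12\partial_y^2+\tfrac12(y^2+\omega)^2-y\quad\text{on }L^2(\R),
\]
and let $\psi_\omega$ be its normalized ground state. For $v>v_c$, let $\mu_*$ be the smallest positive real part of an eigenvalue of the linearization of $(\partial_\bp H,-\partial_zH)$ at $(z_*,\bp_*)$.

\begin{theo}[The five regimes]\label{t:five}
Let $\eps\to0$ and $v\to v_\infty\in(0,v^*)$. Below, $\mu_\pm$ and $\mu_*$ are evaluated at $v_\infty$.
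\begin{itemize}
\item[(R1)] If $v_\infty<v_c$, then $\gamma\to\mu_+\wedge\mu_-$.
\item[(R2)] If $\delta\to0$ and $\delta\eps^{-2/3}\to-\infty$, then $\gamma\sim2\sqrt{\Gamma|\delta|}$.
\item[(R3)] If $\delta\,(\Gamma D^2\eps^2)^{-1/3}\to\omega\in\R$, then
\[
\lambda\sim(\eps D\Gamma^2)^{1/3}E_0(\omega),\qquad
\gamma\sim(\eps D\Gamma^2)^{1/3}\big(E_1(\omega)-E_0(\omega)\big).
\]
Under $\beta$, $(\eps D/\Gamma)^{-1/3}(Z-z_c)$ converges in law to $Y\xi$, where $Y$ has density $\psi_\omega^2$.
\item[(R4)] If $\delta\to0$ and $\delta\eps^{-2/3}\to+\infty$, then $\lambda\sim\delta^2/(2D\eps)$ and $\gamma\sim\sqrt{2\Gamma\delta}$.
\item[(R5)] If $v_\infty>v_c$, then $\Lambda(v_\infty)>0$, $\lambda=\Lambda(v)/\eps+O(1)$ and $\gamma\to\mu_*$.
\end{itemize}
\end{theo}

\begin{theo}[Past and present of the survivors]\label{t:surv}
Fix $v$ and let $\eps\to0$.

(i) Let $v<v^*$ and $v\neq v_c$. Under $\beta$, $(Z-z_*)/\sqrt\eps$ converges in law to a centered Gaussian vector. For the stationary Q-process and any bounded measurable $F$,
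\[
\eps\sum_{t\le1,\ \Delta X_t\ne0}F(\Delta X_t/\eps)\longrightarrow
n_*\int F(w)\,(\nabla r(x_*)\cdot w)_+\,e^{p_*\cdot w}\,\nu(dw)\quad\text{in probability}.
\]

(ii) Let $v>v_c$ be arbitrary. Any QSD has an extinction rate $\lambda\ge c/\eps$. Under it, $r(X)/\lambda\to-1$ in probability and $\log(\lambda N/\eps)$ is tight.
\end{theo}

\begin{theo}[Explicit solution in the isotropic case]\label{t:iso}
Assume \textup{[I]} and $v>v_c$. For $p,q>0$, let
\[
J(p):=\int(w_1)_+(e^{pw_1}-1)\,\nu(dw),\qquad
\Psi(p,q):=\tfrac12\sigma^2q^2+\max_{\rho\ge0}\big\{J(p)|R'(\rho)|+qR(\rho)\big\}.
\]
The previous theorems hold with
\[
\Lambda(v)=\max_{p,q>0}\Big\{vp-\frac{\Psi(p,q)^2}{4q}\Big\},\qquad
\bp_*=(pe_1,q),\qquad z_*=\big(-\rho e_1,\ R(\rho)+\sigma^2q\big),
\]
where $(p,q)$ and $\rho$ are the unique maximizers. They satisfy
\begin{equation}\label{e:freeze}
R'(\rho)^2/|R''(\rho)|-R(\rho)=\tfrac32\sigma^2q .
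\end{equation}
As $\sigma\to0$, we have $z_*=z_c+O(\sigma^2)$, uniformly for bounded $v>v_c$.
\end{theo}

\begin{rem}
For anisotropic models and $v\ge v^*$, we do not determine $\gamma$. Theorem \ref{t:surv}(ii) still applies there. The mean extinction time from a QSD is $O(\eps)$, while the time needed to approach it from a fixed state diverges, since the QSD leaves every compact set.
\end{rem}

\subsection{Eco-evolutionary implications of these results}

The criterion proposed in \cite{V19} thus singles out one speed. A larger lag strengthens selection but reduces the supply of mutants, and $v_c$ is the best compromise between these effects. Near $v_c$, the ratio $\lambda/\gamma$ follows the curve $E_0/(E_1-E_0)$, whatever the dimension, the landscape and the mutation law.

Above $v_c$, a population observed under the QSD is about to die: its growth rate is close to $-\lambda$ and its size is microscopic. The distant past of such a population is described by the Q-process, which stays near $z_*$. It keeps pace with the optimum because its fixations are biased by the factor $e^{p_*\cdot w}$. This factor measures selection between populations, and it favors mutations of large effect in the direction of the change.

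Under [I], the point $z_c$ depends neither on $v$ nor on the mutation rate. By Theorem \ref{t:iso}, when demographic noise is weak, the history of the survivors stays close to $z_c$ throughout the supercritical phase. This gives a mechanism for the near invariance of $\beta$ observed in \cite[Appendix B]{V19}, although the functions simulated there lie outside our assumptions.

\subsection{Thresholds in related models}

Critical rates of change go back to Lynch and Lande \cite{LL93}. With a fixed population size, a threshold between recurrence and transience is proved in \cite{NP17}, and the limit of small jumps is studied in \cite{KNP18}. The equation $\dot z=b(z)$ couples logistic growth to the canonical equation of \cite{DL96}. The trade-off between abundance and selection, and the resulting tipping points, are familiar in the biological literature \cite{OM13,OK17,BGM17}. A different limit on adaptation, due to the finite size of a polymorphic population, is described in \cite{HFOC26}. None of these works determines the convergence rate of the conditioned process.

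\subsection{The mathematical perspective on quasi-stationarity}

QSDs with small noise are well studied near an attractor. For multitype birth and death processes, \cite{CCM19} obtains an exponentially small extinction rate and a lower bound on the gap. The limit of the gap is computed for reversible one-dimensional chains in \cite{CCM23}, and with an Allee effect in \cite{Z26}. Regime (R1) is the counterpart of these results; see also \cite{LM20} for non-reversible diffusions. The main new content lies in (R2)--(R5) and in the uniformity across the threshold.

The exponents $1/3$ and $3/2$ are predicted by WKB computations near a saddle-node bifurcation \cite{AM10}. The one-dimensional diffusion that arises in (R3) is studied in \cite{ORHF18}. Eigenvalues of order $1/\eps$ go back to Wentzell \cite{W75} for elliptic diffusions in bounded domains. Concentration at hyperbolic points of a Hamiltonian is known in weak KAM theory \cite{AIPS05}.

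Our proof is a harmonic approximation in the spirit of \cite{S83}, carried out in total variation and without self-adjointness. It uses ideas from collectively compact approximation \cite{A71} and from coupling by change of measure \cite{ATW06}. It does not rely on the convergence theorem of \cite{V19}, whose bound on the jump density for $d\ge2$ fails for \eqref{e:gen} near the optimum.

\section{Proof of Proposition \ref{p:det}}\label{s:det}

\paragraph{Step 1: a gradient structure.} We have
\begin{equation}\label{e:grad}
b_v=M\,\nabla U_v,\qquad M(z):=\operatorname{diag}(\Sigma,n),\qquad U_v(x,n):=n\,r(x)-n^2/2-v\,\bfm\cdot x .
\end{equation}
The zeros of $b_v$ are the points $\bar z(\theta)$ with $V(\theta)=v$. By [H3], $V$ increases from $0$ to $v_c$ and then decreases to $-\infty$. At a zero, $b'=M\nabla^2U$ is self-adjoint for the scalar product given by $M^{-1}$, and it has the signature of $\nabla^2U$. The block $n\nabla^2r$ of this Hessian is negative definite. Its Schur complement is
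\begin{equation}\label{e:schur}
-1-\nabla r\cdot(n\nabla^2r)^{-1}\nabla r=-V'(\theta)/n .
\end{equation}
This proves (i) and the assertion on eigenvalues in (ii).

\paragraph{Step 2: the fold.} Differentiate the identity
\begin{equation}\label{e:curve}
b_v(\bar z(\theta))=(V(\theta)-v)\,e_1
\end{equation}
at $\theta_c$. It follows that $\bar z'$ is a right null vector, so $M^{-1}\bar z'$ is a left null vector. The first coordinate of the latter is $\bfm\cdot(\nabla^2r)^{-1}\bfm\ne0$, and the normalization is possible. A second differentiation gives $\ell\cdot b''(\bar z',\bar z')=V''(\theta_c)<0$. Finally, $a$ is positive definite where $x\neq0$.

\paragraph{Step 3: the critical point.} The function $H$ is smooth where $x\ne0$. Indeed, a linear change of the variable $w$ moves the dependence on $\nabla r(x)$ onto the density of $\nu$ and the exponential.

Write $\bp=t\bar\bp$ with $\bar\bp\cdot e_1=1$, and consider the smooth system
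\[
\partial_\bp H(z,t\bar\bp)=0,\qquad t^{-1}\partial_zH(z,t\bar\bp)=0
\]
in the unknowns $(z,\bar\bp,v)$. At $t=0$ it is the classical system for a fold \cite{MS80}, and it is solved by $(z_c,\ell,v_c)$. A vector $(\dot z,\dot\bp,\dot v)$ in the kernel of its linearization satisfies
\[
b'\dot z=\dot v\,e_1,\qquad (b')^{\mathsf T}\dot\bp+\ell\cdot b''(\dot z,\cdot)=0,\qquad\dot\bp\cdot e_1=0 .
\]
Pairing the first equation with $\ell$ gives $\dot v=0$, so $\dot z\in\R\xi$. Pairing the second with $\xi$ gives $\dot z=0$, and then $\dot\bp=0$. The implicit function theorem provides a branch of solutions.

Differentiating the first equation of the system in $t$ and pairing with $\ell$ gives $v'(0)=D$. Since $H(z_*,0)=0$, Taylor's formula at $\bp_*$ gives $\Lambda=\frac12\bp_*\cdot a\bp_*+O(\delta^3)$. \qed

\section{Main properties leading to the proof of the theorems}\label{s:main}

\subsection{The rescaled semigroups}

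Fix a sequence $(\eps_k,v_k)$ in one of the five regimes. We often omit the index $k$. The rate $\kappa$, the \emph{core points} and a matrix $A$ are chosen as follows.
\[
\begin{array}{c|ccccc}
&\text{(R1)}&\text{(R2)}&\text{(R3)}&\text{(R4)}&\text{(R5)}\\\hline
\kappa&1&|\delta|^{1/2}&\eps^{1/3}&\delta^{1/2}&1\\
\text{core points}&z_\pm&z_\pm&z_c&z_*&z_*\\
A&0&b'(z_c)&b'(z_c)&b'(z_c)&0
\end{array}
\]
We set $\Lambda:=0$ in (R1)--(R3). The space scale is $s:=(\eps/\kappa)^{1/2}$. For large $k$ we have $s\le\eps^{1/3}\le\kappa$, and the distance between distinct core points is much larger than $s$.

From now on $\R^{d+1}$ carries the scalar product given by $M(z_c)^{-1}$, for which $A$ is self-adjoint and non-positive; the dot still denotes the usual pairing. Write $y=y^\parallel+y^\perp$ with $y^\parallel\in\ker A$. In (R2)--(R4) we have $y^\parallel=(\ell\cdot y)\xi$, and we identify $\ker A$ with $\R$.

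Let $\mathcal Y$ be the disjoint union of one copy of $\R^{d+1}$ for each core point, and let $S\subset\mathcal Y$ be the union of the copies of $\ker A$. Define $\pi_k(z):=(z-z_0)/s\in\mathcal Y$, where $z_0$ is the core point closest to $z$. For a smooth weight $\varphi=\varphi_k$, set
\begin{equation}\label{e:T}
T_k^tF:=e^{\Lambda t/(\eps\kappa)}\,e^{-\varphi/\eps}\,P_{t/\kappa}\big(e^{\varphi/\eps}F\big).
\end{equation}

\subsection{General criteria for the convergence of the spectrum}

The three criteria involve a bounded positive kernel $T^1$ on $S$.
\begin{itemize}
\item[(A1)] \emph{Mixing.} If $\pi_k(z_k)$ and $\pi_k(z_k')$ converge to the same point of $S$, then
\[\|T_k^{1/2}(z_k,\cdot)-T_k^{1/2}(z'_k,\cdot)\|_{TV}\to0.\]
\item[(A2)] \emph{Escape.} We have $\|T^t_k\|\le e^{Ct}$. For each $\varrho>0$ there is $L$ such that, for all $\varrho'>0$,
\[
\limsup_k\ \sup_z\ T_k^{1/2}\big(z,\{|\pi_k|>L\text{ or }|\pi_k^\perp|>\varrho'\}\big)\le\varrho .
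\]
\item[(A3)] \emph{Convergence.} If $\pi_k(z_k)\to y\in S$ and $f\in C_b(\mathcal Y)$, then $T_k^1(f\circ\pi_k)(z_k)\to T^1f(y)$.
\end{itemize}

\begin{theo}\label{t:spec}
Assume (A1)--(A3). The non-zero spectrum of $T^1$ on $C_b(S)$ consists of isolated eigenvalues of finite multiplicity. Let $\varrho>0$ differ from their moduli. For large $k$, the spectrum of $T_k^1$ in $\{|\zeta|\ge\varrho\}$ consists of finitely many eigenvalues, which converge to those of $T^1$ with their algebraic multiplicities.

Suppose moreover that $T^1$ has a simple, strictly dominant eigenvalue, with eigenfunction $f_0\ge0$ and left eigenprobability $m_0$. Then so does $T^1_k$ for large $k$. Denote its elements by $\zeta_k,f_k,m_k$, with $\sup f_k=1$. The images under $\pi_k$ of $m_k$ and of $f_km_k/m_k(f_k)$ converge weakly to $m_0$ and $f_0m_0/m_0(f_0)$. Finally, $\liminf m_k(f_k)>0$, and $f_k$ is positive on some open ball near a core point.
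\end{theo}

\begin{proof}
\emph{Step 1: a factorization.} Fix a free ultrafilter $\mathfrak U$ on the integers. Let $\mathfrak B$ be the Banach space of bounded sequences $\mathbf F=(F_k)$ in $B(\cZ)$, with norm $\lim_{\mathfrak U}\|F_k\|$, modulo the sequences of norm zero. The operator $\mathbf T:=(T_k^1)$ acts on $\mathfrak B$. For $y\in S$ and $f\in C_b(S)$, define
\[
\mathcal R\mathbf F(y):=\lim_{\mathfrak U}T_k^{1/2}F_k(z_k)\quad\text{where }\pi_k(z_k)\to y,
\qquad \mathcal If:=\big(T_k^{1/2}(f\circ\pi_k^\parallel)\big)_k .
\]
By (A1), for each $\varrho>0$, each $y\in S$ has a neighborhood on whose preimage $T_k^{1/2}(z,\cdot)$ oscillates by at most $\varrho$ in total variation, for all large $k$. Hence $\mathcal R$ is well defined and maps the unit ball to an equicontinuous subset of $C_b(S)$.

By a finite covering, $T_k^{1/2}F_k-(\mathcal R\mathbf F)\circ\pi_k^\parallel$ is arbitrarily small along $\mathfrak U$ on the preimage of a thin neighborhood of any compact subset of $S$. With (A2), this gives $\mathcal I\mathcal R=\mathbf T$. By (A3), $\mathcal R\mathcal I=T^1$.

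By (A2) again, $\mathcal I$ maps bounded, locally uniformly convergent sequences to convergent sequences. The Arzel\`a--Ascoli theorem shows that $\mathbf T$ is compact. The products $\mathcal{IR}$ and $\mathcal{RI}$ have the same non-zero spectrum, with the same multiplicities.

\emph{Step 2: return to finite $k$.} Suppose that $\zeta-\mathbf T$ is invertible. For $\mathfrak U$-almost every $k$, the operator $\zeta-T_k^1$ is bounded below by a fixed constant, and every unit vector lies within $1/2$ of its range. Otherwise, a sequence of counterexamples would contradict the invertibility of $\zeta-\mathbf T$. So $\zeta-T^1_k$ has a uniformly bounded inverse.

By the Neumann series, this holds uniformly on compact subsets of the resolvent set of $\mathbf T$. The Riesz projection of $\mathbf T$ along a contour is therefore the sequence of Riesz projections of the $T_k^1$. If it has finite rank $j$, then so do $\mathfrak U$-almost all of these. As $\mathfrak U$ is arbitrary, the first assertion follows.

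\emph{Step 3: the dominant eigenvalue.} By positivity $\zeta_k>0$. The projection $\lim_j\zeta_k^{-j}T_k^j$ is a positive kernel of rank one, which defines $f_k$ and $m_k$. By (A2), the images of the $m_k$ are tight and their limit points are carried by $S$. By (A3) these limit points are left eigenmeasures, hence equal to $m_0$.

The vector $\mathbf f=(f_k)$ is an eigenvector of $\mathbf T$, so $\mathcal R\mathbf f$ is a positive multiple of $f_0$. Also $T_k^{1/2}f_k=\zeta_k^{1/2}f_k$. By Step 1, $f_k$ approaches a positive multiple of $f_0\circ\pi_k^\parallel$ near compact subsets of $S$, along $\mathfrak U$. The remaining assertions follow.
\end{proof}

The next theorem is proved in Sections \ref{s:esc}--\ref{s:mix}.

\begin{theo}\label{t:crit}
In each regime, the weights can be chosen so that (A1)--(A3) hold. The kernel $T^1$ has a simple dominant eigenvalue $e^{-E}$. The largest modulus of its other eigenvalues is $e^{-E-\mu}$, where in the five regimes respectively
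\[
\mu=\mu_+\wedge\mu_-,\qquad2\sqrt\Gamma,\qquad(D\Gamma^2)^{1/3}(E_1-E_0)(\omega),\qquad\sqrt{2\Gamma},\qquad\mu_* .
\]
In (R3), $E=(D\Gamma^2)^{1/3}E_0(\omega)$, and $f_0m_0$ is proportional to the law of $(D/\Gamma)^{1/3}Y$, where $Y$ has density $\psi_\omega^2$. In the other regimes, $m_0$ and $f_0m_0$ are centered Gaussian measures on the copy attached to $z_*$.
\end{theo}

\subsection{Removing the weight}

Here $\eps$ and $v$ are fixed, and $*$ denotes convolution in time.

\begin{lem}\label{l:duh}
For each $\rho>0$ there is a bounded function $G\ge0$, compactly supported in $\cZ$, such that the semigroup $P^0$ with additional killing at rate $G$ satisfies $\|P^0_t\|=O(e^{-\rho t})$. Moreover,
\begin{equation}\label{e:duh}
P=P^0+P^0*GP^0+P^0*(GPG)*P^0 .
\end{equation}
\end{lem}

\begin{proof}
For $W(n):=\sqrt n/(1+\sqrt n)$, we have $W''\le-W'/(2n)$, and thus
\[
\frac{\cL W}{W}\le\frac{r(x)-n-\eps\sigma^2/(4n)}{2(1+\sqrt n)} .
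\]
The right side tends to $-\infty$ outside the compact subsets of $\cZ$. We can therefore choose $G$ with $\cL W-GW\le-\rho W$, which gives $P_t^0W\le e^{-\rho t}W$. Comparison with a Feller diffusion of growth rate $r(0)$ gives $P_1\mathbf 1\le C_\eps W$, and the bound follows. Formula \eqref{e:duh} is Duhamel's formula applied on both sides.
\end{proof}

\begin{prop}\label{p:transfer}
In each regime and for large $k$, \eqref{e:ueq} holds with $h>0$, and
\[
\lambda=\Lambda/\eps+\kappa\,(E+o(1)),\qquad\gamma\sim\kappa\mu,\qquad\beta=f_km_k/m_k(f_k).
\]
\end{prop}

\begin{proof}
Define $\lambda$ by $\zeta_k=e^{(\Lambda/\eps-\lambda)/\kappa}$. Let $\zeta_ke^{-\hat\gamma/\kappa}$ be the next largest modulus in the spectrum of $T_k^1$. By Theorems \ref{t:spec} and \ref{t:crit}, $\lambda$ and $\hat\gamma$ have the stated asymptotics.

Let $0<\gamma'<\hat\gamma$, and take $\rho>\lambda+\gamma'$ in Lemma \ref{l:duh}. Since $\varphi$ is bounded on the support of $G$, $e^{\lambda t}GP_tG$ converges in norm, at rate $\gamma'$, to a positive kernel of rank at most one. By \eqref{e:duh}, the same is true of $e^{\lambda t}P_t$. Testing on compactly supported functions identifies the limit as $h\otimes\alpha$, with $h\propto e^{\varphi/\eps}f_k$ and $\alpha\propto e^{-\varphi/\eps}m_k$. This proves \eqref{e:ueq}, the formula for $\beta$, and $\gamma\ge\hat\gamma$.

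Conversely, suppose that \eqref{e:ueq} holds with some $\gamma'>\hat\gamma$. For $F$ bounded with compact support and for each $z$, the series $\sum_j\zeta^{-j-1}T^j_kF(z)$ extends holomorphically to $\{|\zeta|>\zeta_ke^{-\gamma'/\kappa}\}\setminus\{\zeta_k\}$. So the Riesz projection of an eigenvalue of modulus $\zeta_ke^{-\hat\gamma/\kappa}$ vanishes on all such $F$. By Runge's theorem, this projection is a norm limit of polynomials in $T_k^1$, hence a kernel. It is then zero, which is absurd. Thus $\gamma=\hat\gamma$.

Finally, $h$ is positive on an open ball. This ball can be reached from any state: let $X$ drift until $r(X)$ is below the values of $r$ on the ball, let it make one jump, and steer $N$ with its Brownian motion. Since $P_th=e^{-\lambda t}h$, we get $h>0$ everywhere.
\end{proof}

\subsection{Proof of Theorems \ref{t:main}, \ref{t:five} and \ref{t:surv}(i)}

Theorem \ref{t:five} and the Gaussian limit in Theorem \ref{t:surv}(i) follow from Proposition \ref{p:transfer} and Theorems \ref{t:spec} and \ref{t:crit}. When $h>0$, integrating \eqref{e:ueq} against any QSD shows that this QSD is $\alpha$.

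Any sequence with $\eps_k\to0$ and $v_k\in I$ has a subsequence in one of the five regimes. Arguing by contradiction, we obtain \eqref{e:ueq} for all small $\eps$ and the two-sided estimates of Theorem \ref{t:main}. The exponential bound follows from (R3) when $|\delta|^{3/2}/\eps$ is bounded, and from Lemma \ref{l:exp} below when this quantity is large. Together with (R3), these estimates give the assertions on $\lambda/\gamma$.

It remains to treat the fixations. By formula \eqref{e:FK} below, the law of the stationary Q-process on $[0,1]$ has the density
\[
\zeta_k^{-1}\exp\Big(-\int_0^1K(\tilde Z_t)\,dt\Big)\,f_k(\tilde Z_1)\big/m_k(f_k)
\]
with respect to the tilted process $\tilde Z$ started from $m_k$. This density is bounded uniformly in $k$, so it suffices to consider $\tilde Z$. By Section \ref{s:lim}, $\tilde Z$ stays within $O(\sqrt\eps)$ of $z_*$ in probability. The compensator of the sum, computed from \eqref{e:tilt}, therefore converges to the stated integral. The martingale part, stopped outside a neighborhood of $z_*$, has variance $O(\eps)$. \qed

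\section{Escape from the transitory domain}\label{s:esc}

Let $H^\varphi:=\eps e^{-\varphi/\eps}\cL e^{\varphi/\eps}$, that is
\[
H^\varphi=-v\partial_{x_1}\varphi+n\int\big(e^{[\varphi(x+\eps w,n)-\varphi(x,n)]/\eps}-1\big)g_\eps\,\nu(dw)
+n(r-n)\partial_n\varphi+\tfrac12\sigma^2n\big((\partial_n\varphi)^2+\eps\partial_n^2\varphi\big).
\]
All our weights satisfy $\nabla\varphi=O(\kappa^2)$, $\nabla^2\varphi=O(\kappa)$ and $\nabla^3\varphi=O(1)$ on compact sets. Moreover $0\le(\nabla r\cdot w)_+-g_\eps\le C\eps|w|^2$. Hence, on compact sets,
\begin{equation}\label{e:err}
H^\varphi=H(\cdot,\nabla\varphi)+O(\eps\kappa).
\end{equation}

\begin{prop}\label{p:weight}
In each regime there is a weight for which, on the whole of $\cZ$,
\begin{equation}\label{e:K}
K:=-\frac{H^\varphi+\Lambda}{\eps\kappa}\ \ge\ c\,\big(|\pi_k|^2\wedge s^{-2}\big)-C .
\end{equation}
\end{prop}

Equivalently, $H^\varphi+\Lambda\le C\eps\kappa-c\kappa^2(\operatorname{dist}^2\wedge1)$, where $\operatorname{dist}$ is the distance to the core points.

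\subsection{Weights built from the potential}

\begin{lem}\label{l:far}
Let $v$ range over a compact subset of $(0,\infty)$. There are $\eta_0,c,C>0$ and a compact set $\cK\subset\cZ$ with the following property. If $\varphi=\eta(\chi-U_v)$, where $0<\eta\le\eta_0$, $|\nabla\chi|\le\eta_0$, $\eps\le1$ and $\eps|\nabla^2\chi|\le1$, then $H^\varphi\le-c\eta$ outside $\cK$, and
\begin{equation}\label{e:near}
H(\cdot,\nabla\varphi)\le\eta\,\big(-c|b|^2+\nabla\chi\cdot b+C\eta|\nabla\chi|^2\big)\quad\text{on }\cK .
\end{equation}
\end{lem}

\begin{proof}
A jump increases $nr(x)$, so the exponent in the jump term of $H^\varphi$ is at most $C\eta|w|$. This term is thus at most $C\eta n|\nabla r|$. Since $\bfm\cdot e_1>0$, the transport term is at most $-c\eta+C\eta n|\nabla r|$ for small $\eta_0$. Since $\partial_n\varphi=\eta(\partial_n\chi-(r-n))$, the other terms are at most $\eta n(C-(r-n)^2/2)$. Altogether,
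\[
H^\varphi\le\eta\,\big[-c+n\,\big(C+C|\nabla r|-(r-n)^2/2\big)\big].
\]
By [H1], the factor of $n$ is bounded above and is negative for large $|z|$. This proves the first assertion. The second follows from \eqref{e:grad} and $H(z,\bp)=b\cdot\bp+O(|\bp|^2)$, after reducing $\eta_0$.
\end{proof}

We take $\cK$ large enough to contain the core points in its interior. Below, $\iota>0$ is a small constant chosen after $\cK$. In view of \eqref{e:err}, it remains to bound $H(\cdot,\nabla\varphi)$ on $\cK$.

\paragraph{Regime (R1).} Take $\chi=0$ and $\eta=\eta_0$. The zeros of $b$ are non-degenerate, so \eqref{e:near} gives \eqref{e:K}.

\paragraph{Coordinates near the fold.} Parametrize the curve $\bar z$ near $z_c$ by $y=\ell\cdot(\bar z-z_c)$. Then $V=v_c-\Gamma y^2+O(y^3)$. Write $z=\bar z(y)+u$ with $\ell\cdot u=0$. By \eqref{e:curve},
\[
b_v(z)=(V(y)-v)\,e_1+b'(z_c)u+O\big((|y|+|u|)|u|\big).
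\]
The matrix $b'(z_c)$ is invertible on $\{\ell\cdot u=0\}$, and $e_1$ is transverse to this hyperplane. In a fixed small neighborhood of $z_c$ we deduce
\begin{equation}\label{e:fold}
|b_v|\ge c|u|,\qquad\ell\cdot b_v=V(y)-v+O\big((|y|+|u|)|u|\big).
\end{equation}
On the rest of $\cK$, $|b_v|$ is bounded below for $v$ near $v_c$. For small $\iota$, Young's inequality then yields
\begin{equation}\label{e:key}
-c\,|b_{v_c}|^2+\iota\,\ell\cdot b_{v_c}\le-c'|z-z_c|^2\quad\text{on }\cK .
\end{equation}

\paragraph{Regime (R2).} The points $z_\pm$ have coordinates $u=0$ and $y_\pm\sim\pm\kappa/\sqrt\Gamma$. With $\varpi(y):=(y-y_+)(y-y_-)$, we have $V-v=-(\Gamma+o(1))\varpi$ as $y,\kappa\to0$. Take $\eta=\kappa^2$, and let $\chi$ be the function of $y=\ell\cdot(z-z_c)$ with derivative $\iota\varpi/(y^2+\kappa^2)$.

Set $\tilde\varpi:=\varpi/\sqrt{y^2+\kappa^2}$. By \eqref{e:fold}, the bracket in \eqref{e:near} is bounded near $z_c$ by
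\[
-c|u|^2-\tfrac12\iota\Gamma\tilde\varpi^2+C\iota|\tilde\varpi||u|+C\iota|u|^2+C\iota^2\tilde\varpi^2\le-c'\big(|u|^2+\tilde\varpi^2\big)
\]
for small $\iota$. Moreover $|\tilde\varpi|\ge c\min_\pm|y-y_\pm|$. On the rest of $\cK$, the bracket is at most $-c+C\iota$. This proves \eqref{e:K}.

\paragraph{Regime (R3).} Take $\eta=\kappa^2$ and $\chi=\iota\,\ell\cdot z$. Since $b_v=b_{v_c}+O(\kappa^2)$ and $\kappa^4=\eps\kappa$, \eqref{e:near} and \eqref{e:key} give \eqref{e:K}.

\paragraph{Regime (R4), and (R5) near $v_c$.} Take
\[
\eta=\delta/(\iota D),\qquad\chi(z)=\big(\bp_*/\eta+\nabla U_v(z_*)\big)\cdot z .
\]
Then $\nabla\varphi(z_*)=\bp_*$. So $z_*$ is a critical point of $H(\cdot,\nabla\varphi)$, with value $-\Lambda$. As $\delta\to0$, we have $\nabla\chi\to\iota\ell$ and
\begin{equation}\label{e:C3}
\eta^{-1}H(\cdot,\nabla\varphi)\longrightarrow(\iota\ell-\nabla U_{v_c})\cdot b_{v_c},
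\end{equation}
uniformly on $\cK$ and in $C^3$ near $z_c$. By \eqref{e:key}, the limit has a unique maximum at $z_c$, which is non-degenerate. Therefore there is $v^*>v_c$ such that, for $v_c<v<v^*$,
\[
\Lambda>0,\qquad H(z,\nabla\varphi(z))\le-\Lambda-c\eta|z-z_*|^2\quad\text{on }\cK .
\]
Since $\Lambda=O(\eta^2)$, we can reduce $v^*$ so that $H^\varphi+\Lambda\le-c\eta$ outside $\cK$. This proves \eqref{e:K}, and defines $v^*$ when [I] is not assumed.

\subsection{The isotropic case: regime (R5) and proof of Theorem \ref{t:iso}}

For $\bp=(pe_1,q)$ with $p,q>0$, we can write
\[
H(z,\bp)=-vp+n\,\Theta(x)-qn^2,\qquad\Theta(x):=|R'(\rho)|\,J(p,\vartheta)+qR(\rho)+\tfrac12\sigma^2q^2 .
\]
Here $\rho=|x|$, $\vartheta\in[0,\pi]$ is the angle between $-x$ and $e_1$, and $J(p,0)=J(p)$.

\paragraph{Step 1: $H(\cdot,\bp)$ has a unique maximum, which is non-degenerate.} If $d=1$, then $J(p,\pi)<0<J(p)$. If $d\ge2$, use polar coordinates in a plane containing $x$ and $e_1$. Up to an additive constant, $J(p,\vartheta)$ is a positive mixture over $\varrho>0$ of the integrals $\int_{-\pi/2}^{\pi/2}\cos u\;e^{\varrho\cos(u-\vartheta)}du$. Their derivative in $\vartheta$ is
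\[
-\int_0^{\pi/2}\sin u\,\big(e^{\varrho\cos(u-\vartheta)}-e^{\varrho\cos(u+\vartheta)}\big)\,du .
\]
This expression is negative on $(0,\pi)$ and has a negative derivative at $0$. So $\vartheta=0$ is the only optimal angle, and it is non-degenerate.

At this angle, $\partial_\rho\Theta=|R'|\,\big(J(p)(\log|R'|)'-q\big)$. By [I] and [H1], $(\log|R'|)'$ decreases from $\infty$ to $0$ with a negative derivative. Hence $\Theta$ has a unique and non-degenerate maximum, equal to $\Psi>0$. The optimal size is $n=\Psi/(2q)$, and $\max_zH=-vp+\Psi^2/(4q)$.

\paragraph{Step 2: optimization in $\bp$.} The lag $\rho_c$ of $z_c$ is characterized by $R'^2=R\,|R''|$. Take $q=p\,\Sigma_{11}|R'(\rho_c)|/R(\rho_c)$ and let $p\to0$. Since $J(p)\sim\Sigma_{11}p$, the optimal $\rho$ tends to $\rho_c$, and $\Psi^2/(4q)\sim v_cp$. The supremum defining $\Lambda$ is thus positive.

By [H1], $\Psi\ge c(q+J^2/q)$. Hence
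\[
\Psi^2/q\ge c\,(q+J^4/q^3)\ge c'(q+J).
\]
As $J(p)/p\to\infty$, the supremum is attained, and $q$ is bounded uniformly in $\sigma$ for bounded $v$.

Let $\bp_*$ be a maximizer and $z_*$ the point given by Step 1. The envelope theorem and the symmetry around $e_1$ show that $(z_*,\bp_*)$ is a critical point of $H$. Strict convexity of $H(z_*,\cdot)$ makes $\bp_*$ unique, and therefore continuous in $v$.

The equation $\partial_qH=0$ reads $n=R+\sigma^2q$. Together with $2qn=\Psi$ and $J/q=|R'|/|R''|$, it gives \eqref{e:freeze}. The left side of \eqref{e:freeze} has a positive derivative and vanishes at $\rho_c$. Hence $z_*=z_c+O(\sigma^2)$.

\paragraph{Step 3: the weight.} Take $\varphi(z)=\bp_*\cdot z$. Then $H^\varphi\le H(\cdot,\bp_*)+C\eps n$ on $\cZ$. We have $\Lambda<vp$, and $\Theta(x)\to-\infty$ as $|x|\to\infty$. So $H^\varphi\le-\Lambda-c$ outside a compact subset of $\cZ$, and Step 1 gives \eqref{e:K}.

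When this construction and the previous one both apply, they give the same $\Lambda$ and $z_*$, because these are the limits of $\eps\lambda$ and $\beta$. They then give the same $\bp_*$, the minimizer of $H(z_*,\cdot)$. This proves Theorem \ref{t:iso} and ends the proof of Proposition \ref{p:weight}. \qed

\subsection{The tilted process and the proof of (A2)}\label{ss:tilt}

Let $\tilde Z$ be the process obtained by adding the drift $\sigma^2n\partial_n\varphi$ to $N$, and by giving the jumps $\eps w$ the intensity $\eps^{-1}\nu_\eps(z,w)\,dw$, where
\begin{equation}\label{e:tilt}
\nu_\eps(z,w):=n\,g_\eps(x,w)\,e^{[\varphi(x+\eps w,n)-\varphi(x,n)]/\eps}\,\nu(w).
\end{equation}
It is killed when it has left all compact sets. Girsanov's theorem on compact sets and monotone convergence give
\begin{equation}\label{e:FK}
T_k^tF(z)=\E_z\Big[\exp\Big(-\int_0^tK(\tilde Z_{u/\kappa})\,du\Big)F(\tilde Z_{t/\kappa})\Big],
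\end{equation}
where killed paths do not contribute. In particular $\|T_k^t\|\le e^{Ct}$.

Near a core point $z_0$, the total drift of $\tilde Z$, including the mean of the jumps, is $\tilde b+O(\eps)$ with $\tilde b:=\partial_\bp H(\cdot,\nabla\varphi)$. By construction $\tilde b(z_0)=0$, except in (R3), where $\tilde b(z_0)=O(\kappa^2)=O(\kappa s)$. Also $\tilde b'(z_0)=A+O(\kappa)$ and $\tilde b''=O(1)$.

Set $Y_t:=(\tilde Z_{t/\kappa}-z_0)/s$ and $B_L:=\{|y|\le L\}$ for $L\ge1$. On $B_L$ and for large $k$, the drift of $Y$ is $Ay/\kappa+O(1+|y|^2)$, with a constant independent of $L$. Its covariance is $\partial^2_\bp H+o(1)$. Its jumps are of the form $\sqrt{\eps\kappa}\,w$, they occur at rate $O(1/(\eps\kappa))$, and all moments of $w$ are bounded. Its generator $\cG_k$ therefore satisfies, on $B_L$,
\begin{equation}\label{e:lyap}
\cG_k|y|^2\le CL^3,\qquad
\cG_k|y^\perp|^4\le-\frac{2c}\kappa|y^\perp|^4+C_L\big(|y^\perp|^2+\eps\kappa\big)\le-\frac c\kappa|y^\perp|^4+o(1).
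\end{equation}
In (R1) and (R5) the second estimate is trivial, since $y^\perp=0$.

To prove (A2), let $t_L:=L^{-3/2}$. Consider first the paths with $|\pi_k|>L^{7/8}$ during the whole rescaled interval $[\frac12-t_L,\frac12-\frac12t_L]$. By \eqref{e:K}, their weight in \eqref{e:FK} is at most $Ce^{-cL^{1/4}}$ for large $k$.

For the other paths, apply the Markov property at the first time in this interval at which $|\pi_k|\le L^{7/8}$. By \eqref{e:lyap}, the probability of leaving $B_L$ before time $\frac12$ is then at most
\[
(L^{7/4}+CL^3t_L)/L^2\le CL^{-1/4}.
\]
On the event that this does not happen, the expectation of $|Y^\perp_{1/2}|^4$ tends to $0$, by the second estimate in \eqref{e:lyap}. The weights are bounded, so (A2) follows. \qed

\subsection{The extinction rate below the threshold}

\begin{lem}\label{l:exp}
Let $v\in I$, $v<v_c$ and $\kappa=|\delta|^{1/2}$. If $\kappa^3/\eps$ is large enough, then $\lambda\le C\kappa e^{-c\kappa^3/\eps}$.
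\end{lem}

\begin{proof}
Let $u=z-z_+$, and use here the norm given by $M(z_+)^{-1}$. By \eqref{e:schur} and [H3], $\nabla^2U(z_+)\le-c\kappa$. Hence $\langle b,u\rangle\le-c\kappa|u|^2$ on $O:=\{|u|<\iota\kappa\}$, for small $\iota$.

Take $\varphi=\iota\kappa(|u|^2\wedge1)$. On $O$, Taylor's formula gives
\[
H^\varphi\le-c\iota\kappa^2|u|^2+C\iota^2\kappa^2|u|^2+C\eps\kappa\le\kappa\,(C\eps-c\varphi).
\]
The function $F:=e^{\iota^3\kappa^3/\eps}-e^{\varphi/\eps}$ is positive exactly on $O$. There it satisfies
\[
\cL F\ge-C\kappa\,\mathbf 1_{\{\varphi\le C\eps\}}\ge-\lambda'F,\qquad\lambda':=2C\kappa e^{-\iota^3\kappa^3/\eps}.
\]
Stopping at the exit from $O$ gives $\PR_{z_+}(t<\ext)\ge e^{-\lambda't}$ for all $t$. Hence $\lambda\le\lambda'$.
\end{proof}

\section{The limiting semigroups}\label{s:lim}

\subsection{Identification of the limit and proof of (A3)}

On $z_0+sB_L$, Taylor's formula and dominated convergence refine \eqref{e:err} to
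\[
\frac{H^\varphi-H(\cdot,\nabla\varphi)}\eps=\tfrac12\tr\big(\partial^2_\bp H\,\nabla^2\varphi\big)
+\frac n2\int_{\{\nabla r\cdot w>0\}}(w\cdot\nabla^2r\,w)\big(e^{\nabla_x\varphi\cdot w}-1\big)\nu(dw)+o(\kappa).
\]
The integral is $o(\kappa)$, except in (R5), where it converges to a constant. We now check that $K$ and the drift of $Y^\parallel$ are bounded on $B_L$, and converge along any sequence $y_k\to y\in S$. We denote by $\cG$ the limiting diffusion operator on $S$, minus the limit of $K$.

\emph{Regimes (R1)--(R3).} Here $[\varphi(z_0+sy)-\varphi(z_0)]/\eps$ converges in $C^2_{loc}$ to a function $\varphi_\infty$ of $y^\parallel$. This function is a quadratic form in (R1) and (R2), and equals $\iota y^\parallel$ in (R3). Since $\eps\kappa=(\kappa s)^2$,
\[
H(\cdot,\nabla\varphi)/(\eps\kappa)=(\kappa s)^{-2}\big(b\cdot\nabla\varphi+\tfrac12\nabla\varphi\cdot a\nabla\varphi\big)+o(1).
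\]
In (R2) and (R3), the part $-\eta U$ of the weight contributes $-|Ay|^2+o(1)$, which vanishes on $S$. The part $\eta\chi$ involves $b$ only through $\ell\cdot b/(\kappa s)$, which is given by \eqref{e:fold}. Thus $\cG=e^{-\varphi_\infty}\cG^0e^{\varphi_\infty}$, where $\cG^0$ is respectively
\begin{equation}\label{e:G0}
\tfrac12\tr(a(z_\pm)\nabla^2)+b'(z_\pm)y\cdot\nabla,\qquad
\tfrac D2\partial_y^2\mp2\sqrt\Gamma\,y\,\partial_y,\qquad
\tfrac D2\partial_y^2-\big((\Gamma D^2)^{1/3}\omega+\Gamma y^2\big)\partial_y .
\end{equation}

\emph{Regimes (R4) and (R5).} The function $H(\cdot,\nabla\varphi)+\Lambda$ vanishes at $z_*$ together with its gradient, and its second and third derivatives are $O(\kappa^2)$. In (R5), the limit drift is therefore $\tilde b'(z_*)y$. The limit of $-K$ is a constant plus half the Hessian form of $H(\cdot,\nabla\varphi)$. In (R4), we have $\tilde b'(z_*)=A+O(\kappa^2)$ and $\nabla^2\varphi=O(\kappa^2)$, and \eqref{e:C3} gives
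\begin{equation}\label{e:G4}
\cG=\tfrac D2\partial_y^2-\Gamma y^2/D .
\end{equation}

Let $T^t$ be the Feynman--Kac semigroup of $\cG$, with killing at explosion. Suppose that $Y_0\to y\in S$. By \eqref{e:lyap} and optional stopping, the supremum of $|Y^\perp|$ before time $1$ and before the exit from $B_L$ tends to $0$ in probability. The standard diffusion approximation \cite[Chapter 7, Theorem 4.1]{EK86} then shows that $Y^\parallel$, stopped at this exit, converges to the stopped limiting diffusion. The weights in \eqref{e:FK} converge with it.

The paths that exit before time $1$ contribute at most $e^C$ times their expected weight at the exit. This is negligible when $k\to\infty$ and then $L\to\infty$. Indeed, the limit can explode only in (R3), and there explosion forces $\int Y_t^2dt=\infty$. This proves (A3).

\subsection{The quadratic regimes}

\begin{lem}\label{l:harm}
Let $\cG=\frac12\tr(a\nabla^2)+By\cdot\nabla+\frac12y\cdot Qy+c_0$, where $a$ and $-Q$ are constant positive definite matrices. Let $\mu$ be the smallest positive real part of an eigenvalue of the Hamiltonian vector field of $\frac12p\cdot ap+p\cdot By+\frac12y\cdot Qy$. On $C_b$, $T^1$ has a simple dominant eigenvalue $e^{-E}$, with centered Gaussian left and right eigenvectors. The largest modulus of its other eigenvalues is $e^{-E-\mu}$.
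\end{lem}

\begin{proof}
The Riccati equation $\Pi a\Pi-B^{\mathsf T}\Pi-\Pi B+Q=0$ has a unique positive definite solution, and the eigenvalues of $B_1:=B-a\Pi$ have negative real parts \cite{LR95}. The graph $p=-\Pi y$ is invariant under the Hamiltonian field, so these are its stable eigenvalues.

The function $f_0:=e^{-y\cdot\Pi y/2}$ satisfies $\cG f_0=-Ef_0$ with $E=\frac12\tr(a\Pi)-c_0$. The Doob transform by $f_0$ is the Ornstein--Uhlenbeck process with drift $B_1y$. The same argument for the adjoint gives a Gaussian measure $m_0$, and $f_0m_0$ is invariant for this process.

In particular, $1/f_0$ is integrable under the invariant law and under all nearby Gaussian laws. The mean and the covariance at time $t$ converge at rate $\|e^{tB_1}\|$. For each $y$ and each bounded $f$, we deduce
\[
e^{Et}\,T^tf(y)=f_0(y)\,m_0(f)/m_0(f_0)+O\big(\|e^{tB_1}\|\big).
\]
So $e^{-E}$ is simple, and the other eigenvalues have modulus at most $e^{-E-\mu}$. This modulus is attained by the product of $f_0$ and a suitable complex linear form.
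\end{proof}

By \eqref{e:K}, the lemma applies on each copy in every regime but (R3). In (R5), the quadratic Hamiltonian is the second-order part of $H(z_*+y,\nabla\varphi(z_*+y)+p)$. This change of variables is symplectic, so $\mu=\mu_*$. In (R4), \eqref{e:G4} gives $\mu=\sqrt{2\Gamma}$.

In (R1) and (R2), let $B_0$ be the drift matrix in \eqref{e:G0}. Then $B=B_0+a\nabla^2\varphi_\infty$ and $c_0=\frac12\tr(a\nabla^2\varphi_\infty)$. By the same change of variables, the Hamiltonian eigenvalues are those of $\pm B_0$. Therefore $E=\frac12\tr(B_0-B_1)$ is the sum of the positive eigenvalues of $B_0$. In (R1), the copy of $z_+$ has $E=0$ and gap $\mu_+$, while the copy of $z_-$ has $E=\mu_-$. In (R2), both $\mu_+$ and $\mu_-$ are replaced by $2\sqrt\Gamma$. These are the values announced in Theorem \ref{t:crit}.

\subsection{The critical window}

Rescale space by $(D/\Gamma)^{1/3}$ and time by $(D\Gamma^2)^{-1/3}$. Then $\cG^0$ becomes $\frac12\partial_y^2+\Phi'\partial_y$, with $\Phi(y):=-\omega y-y^3/3$. The weight becomes $e^{\iota'y}$ with $\iota'>0$. We have
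\[
-e^{\Phi}\cG^0e^{-\Phi}=\mathcal H_\omega=\tfrac12(\partial_y-\Phi')^*(\partial_y-\Phi').
\]
The spectrum of $\mathcal H_\omega$ is discrete and simple. It is positive because $e^\Phi\notin L^2$.

An eigenspace of $T^1$ for a non-zero eigenvalue is finite-dimensional and invariant under $T^t$. It is therefore spanned by bounded solutions of equations $\cG f=-Ef$. For such a solution, $\psi:=e^{\Phi+\iota'y}f$ solves $\mathcal H_\omega\psi=E\psi$.

At each end of the line, this last equation has two solutions, equivalent to $e^\Phi$ and to $y^{-2}e^{-\Phi}$. This is explicit for $E=0$. It extends to all $E$ by variation of constants, because the product of the two solutions is integrable. At $+\infty$, both conditions ``$f$ is bounded'' and ``$\psi\in L^2$'' select the first solution. At $-\infty$, both select the second.

By It\^o's formula, every bounded solution is conversely an eigenfunction, since the Feynman--Kac weight vanishes at explosion. The non-zero eigenvalues are thus exactly the numbers $e^{-E_j(\omega)t}$ for $T^t$.

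By reversibility, $m_0\propto e^{\Phi+\iota'y}\psi_\omega\,dy$ is a left eigenmeasure, and it is finite by the asymptotics above. Its pairing with $f_0=e^{-\Phi-\iota'y}\psi_\omega$ is positive, so the dominant eigenvalue is algebraically simple. Finally $f_0m_0\propto\psi_\omega^2\,dy$. Undoing the rescaling gives the values in Theorem \ref{t:crit}.

\section{Mixing properties}\label{s:mix}

We prove (A1). Let $\pi_k(z)$ and $\pi_k(z')$ converge to $y\in S$, so that $|z-z'|=o(s)$. Set $O:=z_0+sB_L$ with $L=|y|+2$. We use the original time scale. Fix a small $t_0>0$, and let $t_1:=t_0/\kappa$.

By \eqref{e:lyap} and Doob's inequality, $\tilde Z$ leaves $O$ before time $t_1+\sqrt\eps$ with probability $O(t_0)$. Otherwise its weight in \eqref{e:FK} up to that time is $1+O(t_0)$, because $K$ is bounded on $O$. It therefore suffices to show that the laws of $\tilde Z$ at time $t_1+\sqrt\eps$, started from $z$ and $z'$, are at distance $O(t_0)+o(1)$ in total variation. The semigroup property and the limit $t_0\to0$ then give (A1).

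We use three estimates, valid on $z_0+sB_{L+1}$:
\begin{gather}
\big\langle\tilde b(z_1)-\tilde b(z_2),\,z_1-z_2\big\rangle\le C\kappa|z_1-z_2|^2,\label{e:m1}\\
\int(1+|w|^2)\,|\nu_\eps(z_1,w)-\nu_\eps(z_2,w)|\,dw\le C|z_1-z_2|,\label{e:m2}\\
\nu_\eps(z_1,w)\ge c\quad\text{for all $w$ in a fixed cube }\mathcal C .\label{e:m3}
\end{gather}
The first holds because $\tilde b'=A+O(\kappa)$ and $A\le0$. The other two follow from \eqref{e:tilt}, since $\nabla r$ does not vanish at the limit of $z_0$.

\paragraph{Step 1: steering to a distance of order $\eps$.} Choose a bounded function $\varsigma:\R^d\to\R^d$, supported in $\mathcal C$, with $\int w\,\varsigma(w)^{\mathsf T}dw=\mathrm{Id}$. Given a small control $u=(u_x,u_n)$, we add $u_x\cdot\varsigma(w)$ to $\nu_\eps$, and $u_n$ to the drift of $N$. This adds $u$ to the total drift. By \eqref{e:m3}, there is $c_1>0$ such that this is possible for $|u|\le c_1$, at a cost in relative entropy of at most $C|u|^2/\eps$ per unit time.

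Let $\tilde Z$ start from $z$. Let $\hat Z$ start from $z'$, with the control
\[
u_t:=(\tilde Z_t-\hat Z_t)/\mathfrak t,\qquad\mathfrak t:=t_1+\sqrt\eps-t,\qquad t\le t_1 .
\]
Both processes are driven by the same Brownian motion and by thinning the same Poisson measure. We switch the control off at the first time $\tau$ at which $|u|\ge c_1$ or one of the processes leaves $O$.

In the drift of $|u_t|^2$, the contribution of the control cancels that of the derivative of $\mathfrak t^{-2}$. By \eqref{e:m2}, the jumps made by only one of the processes contribute at most $C\eps(|\tilde Z-\hat Z|+|u|)/\mathfrak t^2$. The Brownian terms and the error $O(\eps)$ in the drift obey the same bound. With \eqref{e:m1}, the drift of $|u_t|^2$ before $\tau$ is thus at most
\[
C\kappa|u_t|^2+C\eps|u_t|\,(\mathfrak t^{-1}+\mathfrak t^{-2}).
\]
Gronwall's lemma gives
\[
\big(\E|u_{t\wedge\tau}|^2\big)^{1/2}\le C\big(|u_0|+\eps\log(1/\eps)+\eps/\mathfrak t\big),
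\qquad\text{where }|u_0|=o(s\kappa)=o(\sqrt{\eps\kappa}).
\]
The total entropy is therefore at most
\[
\frac C\eps\,\E\int_0^{t_1\wedge\tau}|u_t|^2dt\le o(\kappa t_1)+C\eps t_1\log^2(1/\eps)+C\sqrt\eps\longrightarrow0 .
\]
By Girsanov's theorem and Pinsker's inequality, the law of $\hat Z$ is at distance $o(1)$ from that of the tilted process started from $z'$.

Since $\E|u_{t_1\wedge\tau}|^2=O(\eps)$, the control reaches $c_1$ with vanishing probability. Hence $\PR(\tau\le t_1)=O(t_0)+o(1)$. On the event $\{\tau>t_1\}$, the difference $\tilde Z_{t_1}-\hat Z_{t_1}=\sqrt\eps\,u_{t_1}$ is $O(\eps)$ in probability.

\paragraph{Step 2: merging in time $\sqrt\eps$.} Let $z_1,z_2\in O$ be at distance $O(\eps)$. During a time $\sqrt\eps$, the tilted process, stopped outside $z_0+sB_{L+1}$, moves by $O(\eps^{3/4})$ in quadratic mean. Indeed, its drift there is $O(s)$. In particular it is stopped with vanishing probability.

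Replace its jump intensity by the constant intensity $\nu_\eps(z_1,\cdot)$. By \eqref{e:m2}, this changes the path with probability $O(\eps^{-1}\eps^{1/2}\eps^{3/4})=o(1)$. The coordinate $2\sqrt N/\sigma$ has constant variance $\eps$ and drift $O(s)$. Removing this drift costs an entropy $O(s^2\eps^{-1/2})=O(\eps^{1/6})$.

In the coordinates $(x,2\sqrt n/\sigma)$, the two laws are now translates by $O(\eps)$ of a single infinitely divisible law. Its last coordinate is an independent Gaussian variable with standard deviation $\eps^{3/4}$. By \eqref{e:m3}, its first $d$ coordinates contain an independent summand of the form $\eps$ times a sum of uniform variables on $\mathcal C$. The number of these variables is Poisson, with a mean of order $\eps^{-1/2}$.

By the local central limit theorem, this summand is close in total variation to a non-degenerate Gaussian vector of scale $\eps^{3/4}$. A translation by $O(\eps)$ therefore changes the law by $o(1)$. This proves (A1) and ends the proof of Theorem \ref{t:crit}. \qed

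\section{The QSD above the threshold: proof of Theorem \ref{t:surv}(ii)}\label{s:qsd}

Let $v>v_c$ and $\varphi=-\eta_0U_v$. Since $b_v$ has no zero, Lemma \ref{l:far} and \eqref{e:err} give $H^\varphi\le-c$ on $\cZ$. Hence $\|GP_tG\|=O(e^{-ct/\eps})$. By Lemma \ref{l:duh} with $\rho>c/\eps$, the same bound holds for $P_t$. Any QSD $\alpha$ thus has a rate $\lambda\ge c/\eps$.

We compare the identity $\PR_\alpha(t<\ext)=e^{-\lambda t}$ with two elementary facts. First, $\sqrt{r(0)-r}$ is Lipschitz and decreases at each jump, so that
\begin{equation}\label{e:slow}
\sqrt{r(0)-r(X_t)}\le\sqrt{r(0)-r(X_u)}+C(t-u)\qquad\text{for }u\le t .
\end{equation}
Second, the Feller diffusion with growth rate $-\rho$ and variance $\eps\sigma^2n$ survives up to time $t$ with probability
\begin{equation}\label{e:feller}
1-\exp\Big(-\frac{2\rho n}{\eps\sigma^2(e^{\rho t}-1)}\Big).
\end{equation}
As long as $r(X)\ge1-\rho$, such a diffusion started below $N_0$ stays below $N$ until it hits $1$. From $n\le1/2$, it hits $1$ with probability at most $e^{-\rho/(\eps\sigma^2)}$, which is negligible in what follows. Fix $\varrho\in(0,1)$ and a large $L$.

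\paragraph{Step 1: $N$ is not too small.} From $n<\eps/(L\lambda)$, the process survives up to $t=1/(\sqrt L\lambda)$ with probability at most $C/\sqrt L$. Under $\alpha$, it dies before $t$ with probability at most $1/\sqrt L$. Hence $\alpha(N<\eps/(L\lambda))\le2/\sqrt L$.

\paragraph{Step 2: $-r(X)$ is not too small.} Suppose that $n\ge\eps/(L\lambda)$ and $-r(x)\le(1-\varrho)\lambda$. By \eqref{e:slow} and \eqref{e:feller}, the process survives up to time $1$ with probability at least $cL^{-1}e^{-(1-\varrho/2)\lambda}$. These states thus have $\alpha$-mass at most $CLe^{-\varrho\lambda/2}$, which tends to $0$.

\paragraph{Step 3: $-r(X)$ is not too large.} If $-r(X_1)\ge(1+\varrho)\lambda$, then \eqref{e:slow} gives $-r(X)\ge\rho:=(1+\varrho/2)\lambda$ on $[0,1]$. On this event, $N$ is dominated by the logistic diffusion with growth rate $-\rho$. By Jensen's inequality, the mean of the latter at time $1/\lambda$ is at most $\lambda$, whatever its initial value. By \eqref{e:feller}, it survives up to time $1$ with probability at most $C\lambda^3e^{-\rho}$. Therefore
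\[
\alpha\big(-r(X)\ge(1+\varrho)\lambda\big)\le C\lambda^3e^{-\varrho\lambda/2}\longrightarrow0 .
\]

\paragraph{Step 4: $N$ is not too large.} Suppose that $n\ge L\eps/\lambda$ and $-r(x)\le2\lambda$. By \eqref{e:feller} with $\rho=3\lambda$, the process survives up to $t=(\log L)/(6\lambda)$ with probability at least $1/2$. These states have $\alpha$-mass at most $2L^{-1/6}$.

Letting $\eps\to0$ and then $L\to\infty$ concludes the proof. \qed

\end{document}
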